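# Rational Krylov methods for Lyapunov and Riccati equations are instance optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the stabilizing solution of $A^*X+XA-XBB^*X+C^*C=0$. No matrix of rank $r$ approximates $X$ with error below the eigenvalue $\lambda_{r+1}(X)$. We show that rational Krylov methods essentially reach this limit on every individual problem. For dissipative $A$ and $B=0$, the optimal error of $r$ ADI steps is exactly $\lambda_{r+1}(X)$. For $B\ne0$ this holds up to an explicit factor independent of $r$. For every stable $A$, an adaptive algorithm with about $(2+\eta)r$ shifted solves attains the error $\lambda_{r+1}(X)$ up to a polynomial factor in the rank and the condition number. Some power of the condition number is necessary. We also prove a priori bounds for the Galerkin method for Riccati equations, and we show that the adaptive pole rules of Druskin–Simoncini and Lin–Simoncini, on a fixed search set, converge at the full Zolotarev rate.

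## 1. Introduction

Let $A\in\mathbb C^{n\times n}$ be stable, $B\in\mathbb C^{n\times q}$ and $0\ne C\in\mathbb C^{p\times n}$. Let $X$ be the positive semidefinite solution of
$$\mathcal R(X):=A^*X+XA-XBB^*X+C^*C=0. \tag{1}$$
The closed-loop matrix $A_X=A-BB^*X$ is stable. The case $B=0$ is the Lyapunov equation. Norms are spectral norms. Eigenvalues of Hermitian matrices are in decreasing order, with $\lambda_j=0$ for $j>n$. We call $A$ *dissipative* if $A+A^*\le-2\alpha I$ for some $\alpha>0$.

The standard large-scale solvers are the ADI iteration and Galerkin projection onto rational Krylov spaces. Both gain one basis vector per shifted linear solve, so the benchmark for $r$ solves is $\lambda_{r+1}(X)$. We ask whether some choice of shifts reaches this benchmark, and whether an algorithm can find such shifts.

### Previous results

*Prescribed shifts.* For Lyapunov and Sylvester equations, Druskin, Knizhnerman and Simoncini [11] and Beckermann [3] bound the Galerkin error through rational approximation on the numerical range. The ADI error and the eigenvalues of $X$ have similar bounds in terms of Zolotarev numbers [4]. These bounds are worst cases over a class of matrices, and they can be far above the true eigenvalues of $X$ [2]. Flagg and Gugercin [15] observed numerically that certain shifts give nearly optimal low-rank approximations.

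*Riccati equations.* Massoudi, Opmeer and Reis [22] proved convergence of Riccati ADI. Simoncini [24] derived residual formulas for the Galerkin method and used the error bound of [18], which assumes that the iterate is already close to $X$. She left a general convergence analysis open, naming as the obstacle the dependence of the projected closed-loop matrix on the iteration.

*Adaptive shifts.* In practice the poles are chosen by the greedy rules of [12, 13, 14], or by the closed-loop variant of [21, 24]. These are related to weak greedy reduced basis methods (see also [5]). The general theory of such methods [8, 10] loses a constant factor in an exponential rate. So does the determinant argument (see [16]), which turns widths $e^{-ar}$ into errors of order $e^{-ak/2}$ after $k$ steps.

I know of no earlier bound that compares the error of ADI or of a rational Krylov solver with $\lambda_{r+1}(X)$ for the given problem, up to a polynomial factor, using $O(r)$ solves.

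## 2. Results

### 2.1 ADI with optimal shifts matches the truncated SVD

Put $X_0=0$ and $C_0=C$. An *ADI step* consists of a shift $s_j$ with $\operatorname{Re}s_j>0$ and vectors $v_j\in\mathbb C^n$, $g_j\in\mathbb C^p$ such that
$$(s_jI-A^*+X_{j-1}BB^*)v_j=C_{j-1}^*g_j,\qquad \|g_j\|^2+\|B^*v_j\|^2=2\operatorname{Re}s_j. \tag{2}$$
It sets $X_j=X_{j-1}+v_jv_j^*$ and $C_j=C_{j-1}-g_jv_j^*$. Expanding the residual gives $\mathcal R(X_j)=C_j^*C_j$.

Given the shift and the direction of $g_j$, a step is one solve and a rescaling. (If $B\neq0$ and the matrix in (2) happens to be singular, we still take (2) as the definition.) For $p=1$ this is the RADI iteration [6], and if also $B=0$ it is classical low-rank ADI. For $p>1$ it is the tangential version.

**Theorem 1.** *Let $D=-(A+A^*)>0$ and $\beta=\|B^*D^{-1}B\|$. Let $\lambda>0$ not be an eigenvalue of $X$, and let $r$ be the number of eigenvalues of $X$ above $\lambda$. Then*
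$$J=A^*+C^*C(X-\lambda I)^{-1}$$
*has exactly $r$ eigenvalues in the open right half-plane. With these as shifts, and with suitable directions,*
$$0\le X-X_r\le\frac{\lambda}{1+\beta\lambda}\,(I+\beta X).$$
*Consequently, for every $r$, the infimum $e_r$ of the error over all runs of at most $r$ ADI steps satisfies*
$$\lambda_{r+1}(X)\le e_r\le(1+\beta\|X\|)\,\lambda_{r+1}(X).$$
*For the Lyapunov equation, $e_r=\lambda_{r+1}(X)$.*

No normality is assumed, and the constant does not involve $n$, $r$ or $\|A\|$. The shifts, however, depend on $X$. The next theorem is constructive.

### 2.2 An instance-optimal algorithm for every stable matrix

In Theorems 2 and 3 we scale (1) so that $\|A\|=\|C\|=1$. This replaces $B$ by $B\|C\|/\|A\|$ and multiplies $X$ by a scalar. Let $H$ solve $AH+HA^*=-I$.

Let $\mathcal V$ be a subspace containing $\mathcal V_0=\operatorname{range}C^*$, with orthonormal basis $V$ and projector $\Pi=VV^*$. Put
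$$T_0=V^*AV,\qquad F_0=(I-\Pi)A^*V,\qquad \hat B=V^*B,\qquad \hat C=CV.$$
We define a reduced matrix $T$ and a condition number $K$ in one of two ways.

* **Galerkin variant**, for dissipative $A$. Take $T=T_0$ and $K=2+\|B\|+1/\alpha$.
* **Stabilized variant**, for any stable $A$. Take $T=T_0-F_0^*F_0Q$, where $Q\ge0$ solves the small equation $T_0^*Q+QT_0-QF_0^*F_0Q+I=0$. Take $K=2+\|B\|+2\|H\|$.

Lemma 8 shows that $T$ is well defined and stable. Put
$$F=A^*V-VT^*,\qquad \rho(s)=F(sI-T^*)^{-1}\hat C^*,\qquad x(s)=(sI-A^*)^{-1}C^*.$$
Then $\rho$ is the residual of the reduced shifted system:
$$\rho(s)=(sI-A^*)\big(x(s)-V(sI-T^*)^{-1}\hat C^*\big). \tag{3}$$

**Phase 1.** For $j=1,\dots,k$, form $\rho$ for $\mathcal V_{j-1}$. Choose $s_j\in i\mathbb R$ and a unit vector $d_j$ with $\|\rho(s_j)d_j\|\ge\frac12\sup_{s\in i\mathbb R}\|\rho(s)\|$. Set $\mathcal V_j=\mathcal V_{j-1}+\operatorname{span}\{x(s_j)d_j\}$.

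**Phase 2.** For $\mathcal V=\mathcal V_k$, compute the solution $Y\ge0$ of
$$T^*Y+YT-Y\hat B\hat B^*Y+\hat C^*\hat C=0. \tag{4}$$
Put $\hat X=VYV^*$, $\hat A=A-BB^*\hat X$ and $\mathcal T=T-\hat B\hat B^*Y$. Solve for $W$ and return $\tilde X$:
$$\hat A^*W+W\mathcal T+FY=0,\qquad \tilde X=\hat X+WV^*+VW^*. \tag{5}$$

Phase 1 is a tangential greedy rule of the type in [14]. Its maximization is an $H_\infty$-norm computation for a small system. Using a Schur form of $\mathcal T$, equation (5) takes at most $k+p$ solves with matrices $sI-A^*+\hat XBB^*$, as in (2). Their shifts are the mirrored closed-loop Ritz values emphasized in [24]. For $B=0$, the correction (5) is due to Kolesnikov and Oseledets [19].

**Theorem 2.** *There is an absolute constant $c$ with the following property. Let $0\le r<k$ and*
$$\varepsilon=\big(K(k+p)\big)^{ck/(k-r)}\,\lambda_{r+1}(X).$$
*In the nontrivial case $\varepsilon\le\|X\|$, the algorithm is well defined and uses at most $2k+p$ shifted solves. The matrix $A-BB^*\tilde X$ is stable, and*
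$$\|X-\tilde X\|\le\varepsilon .$$
*The uncorrected approximation satisfies $\|X-\hat X\|^2\le\varepsilon$.*

For example, $4r+p$ solves give the best rank-$r$ error up to the factor $(K(2r+p))^{2c}$. For any fixed $\eta>0$, $(2+\eta)r+p+2$ solves suffice for a polynomial factor. The algorithm needs no enclosure of the spectrum.

### 2.3 The Galerkin method and the published pole rules

Let $A$ be dissipative and $p=1$. Write $X_{\mathcal V}=VYV^*$ for the Galerkin solution, given by (4) with $T=T_0$. Let $\Sigma$ be a compact subset of the closed right half-plane such that
$$\|\varphi(-A_X)\|\le\Gamma\max_\Sigma|\varphi| \tag{6}$$
for all rational $\varphi$ without poles in that half-plane.

If $\Sigma$ contains a contour around the spectrum of $-A_X$, Cauchy's formula gives such a $\Gamma$. If $\Sigma$ contains the boundary of the numerical range $\mathcal W(-A_X)$, one can take $\Gamma=1+\sqrt2$. This is the Crouzeix–Palencia theorem [9]: $\|\varphi(M)\|\le(1+\sqrt2)\max_{\mathcal W(M)}|\varphi|$ for every matrix $M$.

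For rational $\psi$ without poles in $\mathcal W(A^*)$, put
$$z(\psi)=\max_{\mathcal W(A^*)}|\psi|\Big/\min_\Sigma|\psi| .$$
The Zolotarev number $Z_r$ is the infimum of $z(\psi)$ over $\psi$ of type $(r,r)$. The adaptive rules choose $s_j$ to maximize over $\Sigma$
$$\text{(i)}\quad\frac{\prod_{i<j}|s-s_i|}{|\det(sI-T^*)|}\qquad\text{or}\qquad\text{(ii)}\quad\frac{\prod_{i<j}|s-s_i|}{|\det(sI-\mathcal T^*)|},$$
where $T$ and $\mathcal T$ belong to $\mathcal V_{j-1}$. They set $\mathcal V_j=\mathcal V_{j-1}+\operatorname{span}\{x(s_j)\}$. Rule (i) is from [12, 13] and rule (ii) is from [21, 24].

**Theorem 3.** *There is an absolute constant $c$ such that the following hold.*

*(a) Let $\psi$ have type $(r,r)$ and denominator $\chi$, and let $\mathcal V=\{\pi(A^*)\chi(A^*)^{-1}C^*:\deg\pi\le r\}$. Then $\|X-X_{\mathcal V}\|\le K^c\,\Gamma\,z(\psi)$.*

*(b) For either adaptive rule and all $0\le r<k$,*
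$$\|X-X_{\mathcal V_k}\|\le\Gamma\,(Kk)^{ck/(k-r)}Z_r .$$

*(c) Suppose $Z_r\le c_0e^{-ar}$ for all $r\ge0$, and put $\Lambda=c\log(Kk)$. If $ak\ge\Lambda$, then for either rule*
$$\|X-X_{\mathcal V_k}\|\le c_0\Gamma\exp\!\big(-a(k-1)+2\sqrt{ak\Lambda}\big).$$

Thus adaptivity loses nothing in the exponential rate. For example, let $B=0$, let $A$ be Hermitian with spectrum in $[-1,-\alpha]$, and let $\Sigma=[\alpha,1]$. Then $\Gamma=1$, $c_0=4$ and $a=\pi^2/\log(4/\alpha)$, by [4].

### 2.4 The condition number cannot be removed

Take $B=0$ and $p=1$. Consider a deterministic algorithm that knows $C$ and performs $m$ adaptively chosen solves $(sI-A^*)^{-1}b$ with $\operatorname{Re}s\ge0$. It may also apply $A^*$ to vectors in the span of $C^*$ and the computed solutions. It returns a Hermitian $\tilde X$ with range in that span.

**Proposition 4.** *For every such algorithm and every $\kappa\ge3(m+2)^2$, there is a dissipative problem with $\|A\|/\alpha\le\kappa$ on which*
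$$\lambda_2(X)\le\tfrac12,\qquad\|X-\tilde X\|\ge\frac{\kappa}{24(m+2)^4}.$$

By Theorem 1, a single well-chosen shift comes arbitrarily close to the error $\lambda_2(X)$ on this problem. A power of the condition number is therefore the price of having to find the shifts.

**Scope.** All statements are in exact complex arithmetic. The exponent $c$ is not optimized, and the value that the proofs give is large. Theorem 3 assumes a fixed search set. It does not cover implementations that move $\Sigma$ with the Ritz values.

### 2.5 Standard facts

We use the following from [20]. If $(A,B)$ is stabilizable and $(C,A)$ is detectable, then (1) has a unique solution $X\ge0$. It is stabilizing, and $w_0^*Xw_0$ is the minimum of $\int_0^\infty(\|Cw\|^2+\|u\|^2)\,dt$ subject to $\dot w=Aw+Bu$, $w(0)=w_0$.

For stable $A$, let $P=\int_0^\infty e^{tA^*}C^*Ce^{tA}dt$ and $\nu=\sup_{\omega\in\mathbb R}\|C(i\omega I-A)^{-1}B\|$. Then
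$$X\le P\le(1+\nu^2)X. \tag{7}$$
The first inequality follows by taking $u=0$. For the second, the optimal control satisfies $\|Ce^{tA}w_0\|_{L^2}\le\|Cw\|_{L^2}+\nu\|u\|_{L^2}$, and we apply Cauchy–Schwarz.

## 3. Proof of Theorem 1

The idea comes from Adamjan–Arov–Krein theory [1, 17, 25], in which singular values of Hankel operators are attained on shift-invariant subspaces. The proof below is a direct matrix argument. Its last step uses the known description of ADI iterates by a Sylvester equation [7, 26].

**Step 1: an invariant subspace.** Put $N=(X-\lambda I)^{-1}$. By (1),
$$A^*(X-\lambda I)+(X-\lambda I)A=XBB^*X-C^*C+\lambda D.$$
Multiplying by $N$ on both sides gives
$$NJ+J^*N=\Omega:=NC^*CN+NXBB^*XN+\lambda NDN>0.$$
By the inertia theorem [23], $J$ has as many eigenvalues in the open right half-plane as $N$ has positive eigenvalues, namely $r$. If $r=0$, the asserted bound follows from $X\le\lambda I$.

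Let $r\ge1$, and let $V$ be a basis of the corresponding invariant subspace. Then $JV=VS$ with $-S$ stable. With $G=CNV$ and $\hat Z=V^*NV$,
$$VS-A^*V=C^*G,\qquad \hat ZS+S^*\hat Z=V^*\Omega V. \tag{8}$$
Hence $\hat Z=\int_0^\infty e^{-tS^*}V^*\Omega Ve^{-tS}dt>0$.

So $N$ is positive definite on $\operatorname{range}V$, whose dimension is the positive index of $N$. It is therefore negative definite on $\{u:V^*Nu=0\}$. Write any $y$ as $y=N(Va+u)$ with $V^*Nu=0$. Then $V^*y=\hat Za$, and $y^*(X-\lambda I)y=a^*\hat Za+u^*Nu\le a^*\hat Za$. Thus
$$X-\lambda I\le V\hat Z^{-1}V^*. \tag{9}$$

**Step 2: comparison.** Define $Z\ge0$ by
$$ZS+S^*Z=G^*G+V^*BB^*V. \tag{10}$$
If $Sa=sa$ and $Ga=0$, then (8) gives $A^*Va=sVa$. Since $A$ and $-S$ are stable, this forces $a=0$. So $(G,S)$ is observable and $Z>0$.

For any $v$ we have $v=XNv-\lambda Nv$. By Cauchy–Schwarz,
$$\|B^*v\|^2\le\big(\|B^*XNv\|+\lambda\sqrt\beta\,\|D^{1/2}Nv\|\big)^2\le(1+\beta\lambda)\big(\|B^*XNv\|^2+\lambda\|D^{1/2}Nv\|^2\big).$$
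The right side of (10) is therefore at most $(1+\beta\lambda)V^*\Omega V$, and so $Z\le(1+\beta\lambda)\hat Z$. By (9), the matrix $X_r:=VZ^{-1}V^*$ satisfies $X_r\ge(X-\lambda I)/(1+\beta\lambda)$. This is the asserted upper bound on $X-X_r$.

**Step 3: $X_r$ is an ADI iterate.** A change of basis $(V,S,G,Z)\mapsto(VU,U^{-1}SU,GU,U^*ZU)$ preserves $X_r$, equation (10) and the first equation of (8). Choose $U$ so that $Z=I$ and $S$ is upper triangular, with diagonal $s_1,\dots,s_r$. Let $v_j$ and $g_j$ be the columns of $V$ and $G$. Then (10) says
$$2\operatorname{Re}s_j=\|g_j\|^2+\|B^*v_j\|^2,\qquad S_{ij}=g_i^*g_j+v_i^*BB^*v_j\quad(i<j).$$
With these entries, column $j$ of $VS-A^*V=C^*G$ is exactly (2). Also $X_r=\sum_jv_jv_j^*$.

In particular $\mathcal R(X_r)\ge0$. The error $E=X-X_r$ satisfies
$$A_X^*E+EA_X=-\mathcal R(X_r)-EBB^*E\le0,$$
so $E\ge0$.

The upper bound on $e_r$ follows by letting $\lambda\downarrow\lambda_{r+1}(X)$. The lower bound is the Eckart–Young theorem. ∎

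## 4. Global perturbation bounds

In this section $A+A^*\le-2\alpha I$ and $\|B\|\le b$ with $b>0$. No scaling is assumed. Given a bound $\xi$, put $h=1+b^2\xi/\alpha$.

The first lemma bounds the error by the residual without any closeness assumption.

**Lemma 5.** *Let $\hat X\ge0$ and $\|X\|,\|\hat X\|\le\xi$. Put $R=\mathcal R(\hat X)$ and $\hat A=A-BB^*\hat X$. Then*
$$\|X-\hat X\|\le2h\|R\|/\alpha .$$
*If $b^2\|R\|\le\alpha^2/2$, then also*
$$\|e^{t\hat A}\|\le\sqrt h\,e^{-\alpha t/(4h)},\qquad\int_0^\infty\|e^{t\hat A}y\|^2dt\le\frac{2h}{\alpha}\|y\|^2. \tag{11}$$

*Proof.* Let $\tau=b^2/\alpha$ and $M=I+\tau\hat X$, so that $I\le M\le hI$. Expanding gives
$$\hat A^*M+M\hat A=\tau R-\tau C^*C+A+A^*+\tau^{-1}(BB^*-MBB^*M)\le(\tau\|R\|-\alpha)I. \tag{12}$$

Suppose $b^2\|R\|\le\alpha^2/2$. Then the right side is at most $-\frac\alpha2I$, and (11) follows by differentiating $w^*Mw$ along $w=e^{t\hat A}y$. The same bounds hold for $A_X$. The error $E=X-\hat X$ satisfies $\hat A^*E+EA_X=-R$, so $E=\int_0^\infty e^{t\hat A^*}Re^{tA_X}dt$. Cauchy–Schwarz gives $\|E\|\le2h\|R\|/\alpha$.

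If instead $b^2\|R\|>\alpha^2/2$, then $\|E\|\le\xi\le h\alpha/b^2\le2h\|R\|/\alpha$. ∎

**Lemma 6 (Céa's lemma for the Riccati equation).** *Take $\xi=\|C\|^2/(2\alpha)$. For every subspace $\mathcal V$,*
$$\|X-X_{\mathcal V}\|\le4h\big(\|A\|/\alpha+h\big)\,\|(I-\Pi)X\|.$$

*Proof.* Let $e=\|(I-\Pi)X\|$. The reduced matrix $T_0$ is dissipative with the same $\alpha$, and (7) gives $\|X\|,\|Y\|\le\xi$. The residual of $V^*XV$ in (4) is
$$V^*(A^*\Pi X+X\Pi A-X\Pi BB^*\Pi X+C^*C)V.$$
Subtracting (1) shows that its norm is at most $2(\|A\|+b^2\xi)e$. Lemma 5, applied to (4), gives $\|Y-V^*XV\|\le4h(\|A\|/\alpha+h-1)e$. Now add $\|X-\Pi X\Pi\|\le2e$. ∎

The next lemma shows that Phase 2 squares the error bound.

**Lemma 7.** *Let $V$ be any matrix, not necessarily orthonormal, with $C=\hat CV^*$, and let $T$ be stable. Put $\hat B=V^*B$ and $F=A^*V-VT^*$, and define $Y,\hat X,\hat A,\mathcal T$ as in Phase 2. Let $\|X\|,\|\hat X\|\le\xi$ and $\delta=\|FYF^*\|$. If $16b^4\xi\delta\le\alpha^4$, then (5) has a unique solution, and*
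$$\|X-\hat X\|\le\frac{4h\sqrt{\xi\delta}}{\alpha},\qquad\|X-\tilde X\|\le\frac{48h^4\delta}{\alpha^2}.$$

*Proof.* By (4), $R=\mathcal R(\hat X)=FYV^*+VYF^*$. Hence
$$\|R\|\le2\|FY^{1/2}\|\,\|Y^{1/2}V^*\|\le2\sqrt{\xi\delta}.$$
Lemma 5 gives the first bound and (11). Since $\hat A$ and $\mathcal T$ are stable, (5) has the unique solution $W=\int_0^\infty e^{t\hat A^*}FYe^{t\mathcal T}dt$.

Equation (4) also gives $\mathcal T^*Y+Y\mathcal T\le0$. Therefore $\|Y^{1/2}e^{t\mathcal T}F^*\|\le\|Y^{1/2}F^*\|=\sqrt\delta$, and
$$\|WF^*\|\le\delta\int_0^\infty\|e^{t\hat A}\|dt\le4h^{3/2}\delta/\alpha.$$

Let $\Delta=WV^*+VW^*$ and $E=X-\hat X$. From $V^*\hat A=\mathcal TV^*+F^*$ and (5),
$$\hat A^*\Delta+\Delta\hat A=-R+WF^*+FW^*.$$
From (1), $\hat A^*E+E\hat A=-R+EBB^*E$. Subtracting and using (11),
$$\|E-\Delta\|\le\frac{2h}\alpha\big(b^2\|E\|^2+2\|WF^*\|\big)\le\frac{2h}{\alpha}\cdot\frac{(16h^3+8h^{3/2})\delta}{\alpha}\le\frac{48h^4\delta}{\alpha^2}.\qquad∎$$

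## 5. Greedy pole selection

In Sections 5 and 6, $\|A\|=\|C\|=1$. We write $u\lesssim v$ if $u\le K^{c'}v$ for an absolute constant $c'$. Since $K\ge2$, this notation absorbs numerical constants.

We use the following elementary fact. If $Q\ge0$ and $T^*Q+QT\le-I$, then $T$ is stable, and
$$\int_0^\infty e^{tT^*}e^{tT}dt\le Q,\qquad\|(sI-T)^{-1}\|\le2\|Q\|\quad(\operatorname{Re}s\ge0). \tag{13}$$
The last bound follows from $\|y\|^2\le2\operatorname{Re}\,y^*Q(sI-T)y$.

In both variants $\frac12I\le H\le\frac K2I$. The matrix $A'=H^{-1/2}AH^{1/2}$ satisfies
$$A'+A'^*=-H^{-1}\le-\tfrac2KI. \tag{14}$$
Hence $\|e^{tA}\|\le\sqrt K\,e^{-t/K}$. Together with (7), this gives
$$\|X\|\le\|P\|\lesssim1,\qquad\lambda_j(P)\lesssim\lambda_j(X),\qquad(1+|s|)\,\|(sI-A^*)^{-1}\|\lesssim1\quad(\operatorname{Re}s\ge0). \tag{15}$$

**Lemma 8.** *In both variants $T$ is well defined, and there are matrices $L$ and $Q\ge0$ with*
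$$T^*=T_0^*-LF_0,\qquad T^*Q+QT\le-I,\qquad\|L\|,\|Q\|\lesssim1.$$

*Proof.* In the Galerkin variant take $L=0$ and $Q=I/(2\alpha)$.

In the stabilized variant, put $H_V=V^*HV$, $U=HVH_V^{-1}$ and $T'=V^*AU=T_0+F_0^*U$. Then $\|U\|\le K$ and $T'H_V+H_VT'^*=-I$. As in (14), $\|e^{tT'}\|\le\sqrt K\,e^{-t/K}$.

So $(T_0,F_0^*)$ is stabilizable, and $Q$ exists. Comparing the optimal cost with the cost of the feedback $U$ gives
$$Q\le\int_0^\infty e^{tT'^*}(I+U^*U)e^{tT'}dt,$$
so $\|Q\|\lesssim1$. With $L=QF_0^*$, the equation for $Q$ reads $T^*Q+QT=-I-LL^*$. ∎

In particular $T$ is stable and $F=(I+VL)F_0$. The norms of $T$, $F$ and $(sI-T^*)^{-1}$, for $\operatorname{Re}s\ge0$, are all $\lesssim1$.

**Lemma 9.** *For $\operatorname{Re}s\ge0$ and $d\in\mathbb C^p$, let $e=(I-\Pi)x(s)d$. Then*
$$(1+|s|)\|e\|\lesssim\|\rho(s)d\|\lesssim(1+|s|)\|e\|.$$

*Proof.* The first inequality follows from (3) and (15).

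For the second, write $x(s)d=Va+e$. Apply $I-\Pi$ and $V^*$ to $C^*d=(sI-A^*)(Va+e)$ to get
$$F_0a=(I-\Pi)(sI-A^*)e,\qquad\hat C^*d=(sI-T^*)a-LF_0a-V^*A^*e.$$
Thus $\|F_0a\|\le(1+|s|)\|e\|$, and
$$\rho(s)d=(I+VL)F_0a-F(sI-T^*)^{-1}(LF_0a+V^*A^*e).$$
The bounds that follow Lemma 8 finish the proof. ∎

For a subset $\Sigma$ of the closed right half-plane, define
$$\sigma(\mathcal V)=\sup_{s\in\Sigma}(1+|s|)\|(I-\Pi)x(s)\|,\qquad w_r=\inf\{\sigma(\mathcal U):\mathcal U\supseteq\mathcal V_0,\ \dim\mathcal U\le\dim\mathcal V_0+r\}.$$

The next lemma refines the determinant argument for greedy algorithms. Instead of estimating the first $r$ widths, we cancel them against the first $r$ greedy errors. This is what preserves the full rate.

**Lemma 10.** *Let $\mathcal V_j=\mathcal V_{j-1}+\operatorname{span}\{x(s_j)d_j\}$ with $s_j\in\Sigma$ and $\|d_j\|=1$. Suppose that the residual $\rho$ of $\mathcal V_{j-1}$ satisfies $\sup_\Sigma\|\rho\|\lesssim\|\rho(s_j)d_j\|$ for each $j$. Then, with an absolute constant $c_1$,*
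$$\sigma(\mathcal V_k)\le(Kk)^{c_1k/(k-r)}\,w_r\qquad(0\le r<k).$$

*Proof.* The numbers $\sigma_j=\sigma(\mathcal V_j)$ are finite and nonincreasing, and we may assume $\sigma_k>0$. Let $\Pi_0$ be the projector onto $\mathcal V_0$, and put $f_j=(1+|s_j|)(I-\Pi_0)x(s_j)d_j$. By Lemma 9 there is $\gamma\in(0,1]$ with $\gamma^{-1}\lesssim1$ such that
$$\operatorname{dist}(f_j,\operatorname{span}\{f_1,\dots,f_{j-1}\})\ge\gamma\sigma_{j-1}.$$

The product of these $k$ distances equals the product of the singular values $\tau_1\ge\dots\ge\tau_k$ of $[f_1,\dots,f_k]$. Projecting the columns onto $\mathcal U\ominus\mathcal V_0$, for any $\mathcal U$ admissible in the definition of $w_j$, shows that $\tau_{j+1}\le\sqrt k\,w_j$.

For $j<r$ use $w_j\le\sigma_j$, and for $j\ge r$ use $w_j\le w_r$. This gives
$$\gamma^k\prod_{j=0}^{k-1}\sigma_j\le k^{k/2}\Big(\prod_{j=0}^{r-1}\sigma_j\Big)w_r^{\,k-r}.$$
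After cancelling, $\sigma_k^{k-r}\le(\sqrt k/\gamma)^kw_r^{k-r}$. ∎

**Lemma 11.** *For every $\Sigma$ as above, $w_r^2\lesssim\lambda_{r+1}(X)$.*

*Proof.* Let $\mu=\lambda_{r+1}(P)$. Let $\mathcal U$ be spanned by $\mathcal V_0$ and $r$ leading eigenvectors of $P$, and let $y\perp\mathcal U$ be a unit vector. Then $\|Py\|\le\mu$ and $Cy=0$. The Lyapunov equation gives $PAy=-A^*Py$, so $\|PAy\|\le\mu$ as well.

For $\operatorname{Re}s\ge0$, the Lyapunov equation also gives $C^*C\le(sI-A^*)P+P(sI-A^*)^*$. Multiplying by the resolvent and its adjoint, we obtain for every $v$
$$\|v^*x(s)\|^2\le2\|(sI-A^*)^{-1}\|\,\|v\|\,\|Pv\|.$$
Apply this to $v=y$ and to $v=Ay$, and note that $s\,y^*x(s)=(Ay)^*x(s)$ because $Cy=0$. It follows that $(1+|s|)^2\|y^*x(s)\|^2\lesssim\mu$. Now use (15). ∎

**Lemma 12.** *If $\dim\mathcal V=\ell$, then $\|FYF^*\|\le\ell\,\|T\|\sup_{s\in i\mathbb R}\|\rho(s)\|^2$.*

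*Proof.* Let $y$ be a unit vector and $f=y^*\rho$. By (7) for the reduced equation and Plancherel's theorem,
$$y^*FYF^*y\le\frac1{2\pi}\int_{\mathbb R}\|f(i\omega)\|^2d\omega.$$

Let $\theta_1,\dots,\theta_\ell$ be the eigenvalues of $T^*$, and put $\Theta(s)=\prod_j(s+\bar\theta_j)/(s-\theta_j)$. On $i\mathbb R$ we have $|\Theta|=1$, and $\|f\|^2\Theta$ is a polynomial of degree at most $2\ell-2$ divided by $\prod_j(s-\theta_j)^2$. Closing the contour to the right gives $\int\|f\|^2\Theta\,d\omega=0$.

The same contour, with $1-\Theta=2s^{-1}\sum_j|\operatorname{Re}\theta_j|+O(s^{-2})$, gives $\int\operatorname{Re}(1-\Theta)\,d\omega=2\pi\sum_j|\operatorname{Re}\theta_j|$. Since $\operatorname{Re}(1-\Theta)\ge0$,
$$\int\|f\|^2d\omega=\int\|f\|^2\operatorname{Re}(1-\Theta)\,d\omega\le2\pi\ell\,\|T\|\sup_{i\mathbb R}\|\rho\|^2.\qquad∎$$

## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

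Take $\Sigma=i\mathbb R$ and $\vartheta=k/(k-r)\ge1$. Lemmas 12, 9, 10 and 11, in that order, give
$$\|FYF^*\|\lesssim(k+p)\,\sigma(\mathcal V_k)^2\lesssim(k+p)(Kk)^{2c_1\vartheta}\lambda_{r+1}(X).$$
So there is an absolute constant $c_2$ such that, for every $c\ge c_2$,
$$\|FYF^*\|\le\big(K(k+p)\big)^{c_2\vartheta}\lambda_{r+1}(X)\le K^{c_2-c}\varepsilon. \tag{16}$$
By (7), (13) and Lemma 8, we also have $Y\le Q$, so $\|\hat X\|\lesssim1$.

Now change coordinates:
$$A'=H^{-1/2}AH^{1/2},\qquad B'=H^{-1/2}B,\qquad C'=CH^{1/2},\qquad V'=H^{1/2}V.$$
This leaves $T,\hat B,\hat C,Y$ unchanged. It multiplies $F$ and $W$ on the left by $H^{1/2}$, and it multiplies $X,\hat X,\tilde X$ on both sides by $H^{1/2}$.

By (14), the new problem satisfies the assumptions of Section 4 with $\alpha=1/K$ and $b,\xi,h\lesssim1$. By (16), its $\delta$ satisfies $\delta\lesssim K^{-c}\varepsilon$, with an implied exponent independent of $c$. Since $\varepsilon\le\|X\|\lesssim1$, the hypothesis of Lemma 7 holds when the absolute constant $c$ is large enough. Hence (5) is uniquely solvable, and in either coordinate system
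$$\|X-\hat X\|^2\lesssim K^{-c}\varepsilon,\qquad\|X-\tilde X\|\lesssim K^{-c}\varepsilon.$$
For $c$ large enough, both quantities are at most $\varepsilon$.

Finally, work in the new coordinates. Inequality (12) with $\hat X=X$ reads $A_X^*M+MA_X\le-\alpha I$, with $I\le M\le hI$. So $A-BB^*\tilde X=A_X+BB^*(X-\tilde X)$ is stable whenever $2hb^2\|X-\tilde X\|<\alpha$. This also holds for $c$ large enough. ∎

### Proof of Theorem 3

Equation (1) can be written as $A^*X+XA_X+C^*C=0$. Therefore $X=\int_0^\infty e^{tA^*}C^*Ce^{tA_X}dt$.

For a unit vector $y\perp\mathcal V$, put $\varphi(s)=y^*x(s)=\int_0^\infty y^*e^{tA^*}C^*e^{-st}dt$. Then $y^*X=C\varphi(-A_X)$. By (6) and Lemma 6,
$$\|X-X_{\mathcal V}\|\lesssim\|(I-\Pi)X\|\le\Gamma\,\sigma(\mathcal V). \tag{17}$$
Only the exact closed-loop matrix appears here. This removes the obstacle identified in [24].

**(a)** Assume $z(\psi)<\infty$. For $s\in\Sigma$, the function $\zeta\mapsto(1-\psi(\zeta)/\psi(s))/(s-\zeta)$ is a polynomial of degree less than $r$ divided by $\chi$. This remains true if $\psi(s)=\infty$. Hence
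$$x(s)-(sI-A^*)^{-1}\psi(A^*)C^*/\psi(s)\in\mathcal V.$$
The Crouzeix–Palencia theorem and (15) give $\sigma(\mathcal V)\lesssim z(\psi)$, and (17) proves (a). Since $\mathcal V\supseteq\mathcal V_0$ and $\dim\mathcal V\le r+1$, we also obtain $w_r\lesssim Z_r$.

**(b)** By (17) we may assume $\sigma(\mathcal V_k)>0$. We verify the hypothesis of Lemma 10 by induction.

Suppose that $\dim\mathcal V_{j-1}=j$ and that $s_1,\dots,s_{j-1}$ are distinct. The vector polynomial $\rho(s)\det(sI-T^*)$ has degree at most $j-1$. By Lemma 9 it is nonzero and vanishes at $s_1,\dots,s_{j-1}$. So $\|\rho(s)\|$ is a positive constant times the function in rule (i). Thus rule (i) maximizes $\|\rho\|$ on $\Sigma$.

For rule (ii), let $s\in i\mathbb R$ and $\Phi=(\bar sI-T)^{-1}\hat B$. Multiplying (4) by $\Phi^*$ and $\Phi$ gives Kalman's identity
$$(I+\hat B^*Y\Phi)^*(I+\hat B^*Y\Phi)=I+\Phi^*\hat C^*\hat C\Phi.$$
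Taking determinants and using $p=1$,
$$\left|\frac{\det(sI-\mathcal T^*)}{\det(sI-T^*)}\right|^2=1+\|\hat C\Phi\|^2\in\big[1,\;1+\|B\|^2/\alpha^2\big].$$
The quotient has no zeros or poles in the closed right half-plane and tends to $1$ at infinity. By the maximum principle, the same two bounds hold on $\Sigma$. So rule (ii) maximizes $\|\rho\|$ up to a factor $\lesssim1$.

For either rule $\rho(s_j)\ne0$. Hence $s_j$ is a new point and $x(s_j)\notin\mathcal V_{j-1}$, which completes the induction. Lemma 10, the bound $w_r\lesssim Z_r$ and (17) prove (b).

**(c)** In (b), take $k-r=\lceil\sqrt{k\Lambda/a}\,\rceil$, which lies between $1$ and $k$. Then
$$\frac{k\Lambda}{k-r}-ar\le-a(k-1)+2\sqrt{ak\Lambda}.\qquad∎$$

## 7. Proof of Proposition 4

Let $n=m+2$, $C=n^{-1/2}(1,\dots,1)$ and $M_0=-I+i\operatorname{diag}(\omega_1,\dots,\omega_n)$, where $\omega_l=2nl$. Run the algorithm with $A^*=M_0$. The span of $C^*$ and the $m$ solutions is orthogonal to some unit vector $e$.

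Every stable matrix of the form $A^*=M_0+ue^*$ agrees with $M_0$ on that span. It therefore produces the same answers and the same output, and this output satisfies $\tilde Xe=0$. We choose $u$ so that $Xe$ is large.

Let $e_j$ be an entry of $e$ of largest modulus. Put
$$\mu=i\omega_j,\qquad N_0=\mu I-M_0,\qquad y=(N_0^*)^{-1}e,\qquad u=N_0y/(e^*y).$$
The matrix $N_0$ is diagonal, with $N_0+N_0^*=2I$ and $j$th diagonal entry $1$. Hence $\|y\|\le1$, $\|N_0y\|=1$, and $\operatorname{Re}e^*y=\|y\|^2\ge|e_j|^2\ge1/n$. So $\|u\|\le n$. Moreover,
$$|Cy|\ge n^{-1/2}|e_j|\Big(1-\frac{n-1}{2n}\Big)\ge\frac1{2n}.$$

The matrix $M_1=M_0+ue^*$ satisfies $M_1y=\mu y$. Since $y^*u=1$, it also satisfies $y^*M_1=\mu y^*$. Thus $M_1+M_1^*$ annihilates $y$, while its quadratic form equals $-2\|v\|^2$ for $v\perp e$. As $y\notin e^\perp$, it follows that $M_1+M_1^*\le0$.

Let $\alpha=3n^2/\kappa\le1$ and
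$$A^*=\alpha M_0+(1-\alpha)M_1=M_0+(1-\alpha)ue^*.$$
Then $D=-(A+A^*)\ge2\alpha I$ and $\|A\|\le1+2n^2+n\le3n^2$. So $\|A\|/\alpha\le\kappa$.

The quadratic form of $D$ equals $2\|v\|^2$ on $e^\perp$, so $D$ has at least $n-1$ eigenvalues that are at least $2$. Taking the trace of the Lyapunov equation gives $\operatorname{tr}(DX)=1$. Hence $\lambda_2(X)\le\frac12$.

Finally, $y^*A^*=\mu y^*-\alpha e^*$. Multiplying the Lyapunov equation by $y^*$ and $y$ gives $2\alpha\operatorname{Re}e^*Xy=|Cy|^2$. Therefore
$$\|X-\tilde X\|\ge\|Xe\|\ge\frac1{8n^2\alpha}=\frac{\kappa}{24n^4}.\qquad∎$$

## References

1. V. M. Adamjan, D. Z. Arov, M. G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem, *Math. USSR Sb.* 15 (1971).
2. J. Baker, M. Embree, J. Sabino, Fast singular value decay for Lyapunov solutions with nonnormal coefficients, *SIAM J. Matrix Anal. Appl.* 36 (2015).
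3. B. Beckermann, An error analysis for rational Galerkin projection applied to the Sylvester equation, *SIAM J. Numer. Anal.* 49 (2011).
4. B. Beckermann, A. Townsend, On the singular values of matrices with displacement structure, *SIAM J. Matrix Anal. Appl.* 38 (2017).
5. F. Bělík, Y. Chen, A. Narayan, Greedy rational approximation for frequency-domain model reduction of parametric LTI systems, arXiv:2512.23814.
6. P. Benner, Z. Bujanović, P. Kürschner, J. Saak, RADI: a low-rank ADI-type algorithm for large scale algebraic Riccati equations, *Numer. Math.* 138 (2018).
7. C. Bertram, H. Faßbender, On a family of low-rank algorithms for large-scale algebraic Riccati equations, *Linear Algebra Appl.* 687 (2024).
8. P. Binev, A. Cohen, W. Dahmen, R. DeVore, G. Petrova, P. Wojtaszczyk, Convergence rates for greedy algorithms in reduced basis methods, *SIAM J. Math. Anal.* 43 (2011).
9. M. Crouzeix, C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, *SIAM J. Matrix Anal. Appl.* 38 (2017).
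10. R. DeVore, G. Petrova, P. Wojtaszczyk, Greedy algorithms for reduced bases in Banach spaces, *Constr. Approx.* 37 (2013).
11. V. Druskin, L. Knizhnerman, V. Simoncini, Analysis of the rational Krylov subspace and ADI methods for solving the Lyapunov equation, *SIAM J. Numer. Anal.* 49 (2011).
12. V. Druskin, C. Lieberman, M. Zaslavsky, On adaptive choice of shifts in rational Krylov subspace reduction of evolutionary problems, *SIAM J. Sci. Comput.* 32 (2010).
13. V. Druskin, V. Simoncini, Adaptive rational Krylov subspaces for large-scale dynamical systems, *Systems Control Lett.* 60 (2011).
14. V. Druskin, V. Simoncini, M. Zaslavsky, Adaptive tangential interpolation in rational Krylov subspaces for MIMO dynamical systems, *SIAM J. Matrix Anal. Appl.* 35 (2014).
15. G. Flagg, S. Gugercin, On the ADI method for the Sylvester equation and the optimal-$\mathcal H_2$ points, arXiv:1201.4779.
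16. M. A. Gilles, Convergence rates for pivoted QR and LU, arXiv:2607.26863.
17. K. Glover, All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, *Internat. J. Control* 39 (1984).
18. C. Kenney, A. J. Laub, M. Wette, Error bounds for Newton refinement of solutions to algebraic Riccati equations, *Math. Control Signals Systems* 3 (1990).
19. D. A. Kolesnikov, I. V. Oseledets, From low-rank approximation to an efficient rational Krylov subspace method for the Lyapunov equation, arXiv:1410.3335.
20. P. Lancaster, L. Rodman, *Algebraic Riccati Equations*, Oxford University Press, 1995.
21. Y. Lin, V. Simoncini, A new subspace iteration method for the algebraic Riccati equation, *Numer. Linear Algebra Appl.* 22 (2015).
22. A. Massoudi, M. R. Opmeer, T. Reis, Analysis of an iteration method for the algebraic Riccati equation, *SIAM J. Matrix Anal. Appl.* 37 (2016).
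23. A. Ostrowski, H. Schneider, Some theorems on the inertia of general matrices, *J. Math. Anal. Appl.* 4 (1962).
24. V. Simoncini, Analysis of the rational Krylov subspace projection method for large-scale algebraic Riccati equations, arXiv:1602.00649.
25. S. Treil, A. Volberg, A fixed point approach to Nehari's problem and its applications, *Oper. Theory Adv. Appl.* 71 (1994).
26. T. Wolf, H. K. F. Panzer, The ADI iteration for Lyapunov equations implicitly performs $H_2$ pseudo-optimal model order reduction, arXiv:1309.3985.
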